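\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}

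\title{Compact support and extinction for the stochastic heat equation with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine when nonnegative solutions to $\partial_tY=\Delta Y+\si(Y)\dot\Lambda$ keep a compact support and when they die out. In dimension $d=1$, the noise may be any centered L\'evy space--time white noise without negative jumps. In higher dimensions, our class contains the one-sided $\alpha$-stable noises with $1<\alpha<1+2/d$. If $\si$ has at most linear growth and satisfies a monotonicity condition near the origin, each property is decided by an integral test. For Gaussian noise, the support is compact if $\int_{0+}u\si(u)^{-2}\,\dd u<\infty$ and is otherwise the whole line until extinction, and extinction occurs if and only if $\int_{0+}u^3\si(u)^{-4}\,\dd u<\infty$. For stable noise and $\si(u)=u^\gamma$, we obtain compact support for all $\gamma\in(0,1)$, which completes a result of Hughes. The proofs rest on local estimates that resemble the non-integer moment estimates that Chong and Kevei introduced in the study of intermittency.
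\end{abstract}

\noindent{\em AMS 2020 Subject Classifications:} primary: 60H15; secondary: 60G51, 60G17, 35B50

\smallskip
\noindent{\em Keywords:} compact support property; extinction; integral test; intermittency; L\'evy noise; stochastic heat equation

\section{Introduction}

This paper is about nonnegative solutions to
\begin{equation}\label{SHE}
\partial_tY(t,x)=\Delta Y(t,x)+\si(Y(t,x))\dot\Lambda(t,x),\qquad (t,x)\in(0,\infty)\times\R^d.
\end{equation}
The initial condition $Y_0\neq0$ is a deterministic finite measure with compact support, and $\si\colon[0,\infty)\to[0,\infty)$ is measurable with $\si(0)=0$. On a filtered probability space satisfying the usual conditions, the noise is given by
\[
\Lambda(\dd t,\dd x)=\rho\,W(\dd t,\dd x)+\int_0^\infty z\,(\mu-\nu)(\dd t,\dd x,\dd z).
\]
Here $W$ is a Gaussian space--time white noise, and $\mu$ is an independent Poisson measure with intensity $\nu=\dd t\,\dd x\,\lambda(\dd z)$. We suppose that $\int_0^\infty (z\wedge z^2)\,\lambda(\dd z)<\infty$ and that $\rho$ and $\lambda$ are not both zero. The size of the noise is measured by the functions
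\[
\Psi_q(u):=\rho^2u^2+\int_0^\infty \big((uz)^q\wedge uz\big)\,\lambda(\dd z),\qquad \Psi:=\Psi_2 .
\]
The following condition is in force throughout.

\begin{assumption}\label{assA}
There are $q\in(1,2]$ with $q<1+2/d$ and $K\geq1$ such that $\Psi_q\le K\Psi$ on $(0,\infty)$. If $q<2$, then $\rho=0$.
\end{assumption}

For $d=1$ this is no restriction, since we can take $q=2$. In any dimension it holds for the one-sided $\alpha$-stable noise, that is, $\rho=0$ and $\lambda(\dd z)=cz^{-1-\alpha}\,\dd z$, with $1<\alpha<2\wedge(1+2/d)$. We write $Y_t(\psi)$ for the integral of a function $\psi$ against a measure $Y_t$.

\begin{definition}\label{def:sol}
A \emph{solution} to \eqref{SHE} is an adapted process $(Y_t)_{t\ge0}$ of finite nonnegative measures, c\`adl\`ag in the weak topology, with the following properties.
\begin{enumerate}
\item There is a predictable field $Y(t,x)\geq0$ with $Y_t(\dd x)=Y(t,x)\,\dd x$ for almost all $(t,\omega)$, and $\Psi(\si(Y))$ is almost surely integrable over bounded subsets of $[0,\infty)\times\R^d$.
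\item For every $\psi\in C_c^\infty(\R^d)$,
\begin{equation}\label{weak}
Y_t(\psi)=Y_0(\psi)+\int_0^tY_s(\Delta\psi)\,\dd s+\int_0^t\int_{\R^d}\psi(y)\si(Y(s,y))\,\Lambda(\dd s,\dd y).
\end{equation}
\end{enumerate}
\end{definition}

For Gaussian noise, weak solutions with continuous initial data exist if $\si$ is continuous and $\si(u)\le C(u^\theta+u)$ for some $\theta\in(0,1)$, see \cite{Shiga94}. For stable noise and $\si(u)=u^\gamma$ with $\alpha\gamma<1+2/d$, they are constructed in \cite{Mytnik02}. Our results apply to every solution and use neither uniqueness nor a comparison principle. We are interested in two properties.

\begin{definition}
Let $Y$ be a solution with total mass $M(t):=Y_t(\R^d)$.
\begin{enumerate}
\item $Y$ has the \emph{compact support property} if $\bigcup_{t\le T}\supp Y_t$ is almost surely bounded for every $T<\infty$.
\item The \emph{extinction time} of $Y$ is $\zeta:=\inf\{t\geq0\colon M(t)=0\}$.
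\end{enumerate}
\end{definition}

Both will be characterized in terms of the length scale
\begin{equation}\label{R}
R(\ell):=\inf\big\{r>0\colon r^{d+2}\Psi(\ell r^{-d})\ge1\big\},\qquad \ell\in[0,\infty),
\end{equation}
where $\inf\emptyset:=\infty$ and $R(\infty):=0$. It is the scale at which noise and diffusion are equally strong in the linear equation with $\si(u)=\ell u$.

\subsection*{Review of literature}

For Gaussian noise in $d=1$ and $\si(u)=u^\gamma$, the picture is classical. The support is compact for $\gamma=1/2$ by Iscoe's work on super-Brownian motion \cite{Iscoe88}, for $\gamma<1/2$ by Shiga \cite{Shiga94}, and for $1/2<\gamma<1$ by Mueller and Perkins \cite{MP92}. Krylov \cite{Krylov97} gave a single proof for all $\gamma<1$. For $\gamma\ge1$, Mueller \cite{Mueller91} showed that the solution becomes positive everywhere. Extinction for $1/2\le\gamma<1$ was proved for the lattice equation in \cite{MP00}.

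The transition therefore takes place among coefficients that are almost linear at the origin. Han, Kim and Yi \cite{HKY} studied this regime. If $\si(u)=u\log^b(1/u)$ near $0$, their conditions give strict positivity for $b<1/4$ and compact support for $b>5/2$. The exponent $1/4$ also appears in the positivity result of \cite{CHT}. We know of no earlier necessary and sufficient condition on $\si$ for either property.

With jumps, even the pure powers were not settled. For one-sided $\alpha$-stable noise, Hughes \cite{Hughes} proved the compact support property for $\gamma\in(2-\alpha,1)$ if $d=1$, and for $\gamma\in[1/\alpha,1)$ if $2\le d<2/(\alpha-1)$. The remaining exponents were left open. One difficulty is that each jump creates a Dirac mass, so that a small mass does not imply a small density.

Related estimates appear in the work of Chong and Kevei \cite{CK19} on intermittency for \eqref{SHE} with Lipschitz $\si$. They bound moments of non-integer order from below by discarding all of the noise except a portion of finite intensity on which the integrand is not small \cite[Lemma~3.4 and Theorem~3.5]{CK19}. For strong noise, this portion alone outweighs the smoothing by the heat kernel $g$. In the other direction, they control the contribution of the jumps through the integral of $g^p$ with $p<1+2/d$ \cite[Proposition~2.1]{CK19}. Exponential decay of moments of order less than $1$ was later proved for the linear equation in \cite{BCL23}; see \cite{KKMS20} for Gaussian noise on a torus.

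\subsection*{Summary of results}

Suppose that $\si$ has at most linear growth and that, near the origin, $\si(u)$ is nondecreasing and $\si(u)/u$ is nonincreasing. Theorem~\ref{main} states that
\begin{align*}
Y\text{ has the compact support property}&\iff \int_{0+}R\Big(\frac{\si(u)}u\Big)\,\frac{\dd u}u<\infty,\\
\zeta<\infty\text{ almost surely}&\iff \int_{0+}R\Big(\frac{\si(u)}u\Big)^2\,\frac{\dd u}u<\infty .
\end{align*}
If the first integral diverges, then $\supp Y_t=\R^d$ for all $0<t<\zeta$. If the second one diverges, then $\zeta=\infty$ almost surely. In the Gaussian example above, the support is compact exactly for $b>1/2$, and the solution dies out exactly for $b>1/4$. So there is an intermediate phase in which the solution fills the whole line at once and still vanishes in finite time. For stable noise, Corollary~\ref{powers} covers all $\gamma\in(0,1)$.

The tests can be understood as follows. Where the solution has size $u$, it resembles the linear equation with $\ell=\si(u)/u$. Intermittency makes its typical values decay at the rate $R(\ell)^{-2}$. The noise thus acts like an absorption term $-uR(\si(u)/u)^{-2}$, and the integrals above correspond to the classical tests for heat equations with absorption \cite{Kal74,Vaz84}.

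To make this rigorous, we estimate the mass in a single window of size $R(\ell)$ through its moments of order $1/2$ and $-1$. We work infinitesimally in time, using It\^o's formula. The main new device is an energy built from $g^q$ that is comparable to the $q$th power of the local mass (Lemma~\ref{drift}). If the mass sits in narrow spikes, the Laplacian dissipates this energy. If it does not, the density is of the expected size on a set of fixed volume, and the noise on that set dissipates the square root of the mass. This leads to Propositions~\ref{upper} and~\ref{lower}. Summing fractional powers of local masses is an idea from interacting diffusions and directed polymers \cite{Shiga92,CV06,BCL23}. The iteration over annuli is in the spirit of \cite{Krylov97}, and the chaining of lower bounds in that of \cite{Mueller91}.

The constants $c,C>0$ may vary between occurrences. We put $\langle y\rangle:=(1+|y|^2)^{1/2}$, let $B(x,r)$ be the closed ball, and write $B_r:=B(0,r)$. The heat kernel is $g(s,y):=(4\pi s)^{-d/2}e^{-|y|^2/(4s)}$.

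\section{Compact support and extinction}\label{Sect2}

The results of this section only involve the nonincreasing function
\[
\ell_-(u):=\inf_{0<v\le u}\frac{\si(v)}v,\qquad u>0.
\]
In particular, nothing is assumed about $\si$ away from the origin. The mass near $x$ on the scale $r$ is described by
\[
V_r(t,x):=\int_{\R^d}e^{-\langle(y-x)/r\rangle}\,Y_t(\dd y).
\]

\begin{proposition}[Weighted moment estimate of order $1/2$]\label{upper}
There are $\eps_0,C^*>0$, depending only on $d$, $q$ and $K$, with the following property. Let $u>0$ and $C^*R(\ell_-(u))\le r<\infty$, and let $w(t,x)$ be either $e^{|x|/(4r)}$ or $e^{t/r^2}$. Then, for every bounded stopping time $\tau$,
\begin{equation}\label{eq:upper}
\begin{split}
\E\int_{\R^d} w(\tau,x)V_r(\tau,x)^{\frac12}\,\dd x&\le C^*\int_{\R^d} w(0,x)V_r(0,x)^{\frac12}\,\dd x\\
&\quad+\frac{C^*}{r^2}\,\E\int_0^\tau\!\!\int_{\R^d} w(t,x)V_r(t,x)^{\frac12}\one_{\{Y_t(B(x,r))>\eps_0ur^d\}}\,\dd x\,\dd t .
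\end{split}
\end{equation}
\end{proposition}

Only windows with average density of order at least $u$ contribute to the last term. Away from them, the solution decays exponentially, on the scale $r$ in space and on the scale $r^2$ in time. Iterating this estimate along $u\to0$ gives our first theorem.

\begin{theorem}[Sufficient conditions]\label{suff}
Let $Y$ be a solution to \eqref{SHE}.
\begin{enumerate}
\item If $\int_{0+}R(\ell_-(u))\,u^{-1}\,\dd u<\infty$, then $Y$ has the compact support property.
\item If $\int_{0+}R(\ell_-(u))^2\,u^{-1}\,\dd u<\infty$, then $\zeta<\infty$ almost surely.
\end{enumerate}
\end{theorem}

\begin{corollary}[Powers]\label{powers}
Suppose that $\si(u)\ge cu^\gamma$ near $0$ for some $\gamma\in(0,1)$. Then every solution dies out in finite time, and $\bigcup_{t\ge0}\supp Y_t$ is bounded, almost surely. This applies in particular to $\si(u)=u^\gamma$ and one-sided $\alpha$-stable noise, for all $\gamma\in(0,1)$, $\alpha\in(1,2)$ and $d<2/(\alpha-1)$.
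\end{corollary}

\section{Full support and survival}\label{Sect3}

For the converse statements, we use the nonincreasing function
\[
\ell_+(u):=\sup_{v\ge0}\frac{\si(v)}{u+v},\qquad u>0,
\]
which is finite if $\si$ has at most linear growth. On scales below $R(\ell_+(u))$, mass can be carried along a moving ball at a bounded exponential cost. Let $\chi(y):=(1-|y|^2)_+^4$.

\begin{proposition}[Mass in a moving ball]\label{lower}
There is $C_*\geq1$, depending only on $d$, $q$ and $K$, with the following property. Let $u>0$, $0<r\le R(\ell_+(u))/C_*$ and $s\ge0$, and let $x,v\in\R^d$ with $|v|\le1/r$. Put
\[
U(t):=\int_{\R^d}\chi\Big(\frac{y-x-(t-s)v}r\Big)\,Y_t(\dd y),\qquad t\geq s.
\]
Then, for all $A>1$ and $h>0$,
\[
\PP\Big[U(s)\ge Aur^d,\ \inf_{s\le t\le s+h}U(t)<ur^d\Big]\le \frac{C_*}A\,e^{C_*h/r^2}.
\]
\end{proposition}

\begin{theorem}[Necessary conditions]\label{nec}
Let $Y$ be a solution to \eqref{SHE}.
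\begin{enumerate}
\item If $\int_{0+}R(\ell_+(u))\,u^{-1}\,\dd u=\infty$, then almost surely $\supp Y_t=\R^d$ for all $t\in(0,\zeta)$.
\item If $\int_{0+}R(\ell_+(u))^2\,u^{-1}\,\dd u=\infty$, then $\zeta=\infty$ almost surely.
\end{enumerate}
\end{theorem}

\section{Sharp integral tests}\label{Sect4}

The conditions of the last two sections match under a mild regularity assumption.

\begin{assumption}\label{assB}
We have $\si(u)\le C(1+u)$ for all $u\geq0$. For some $u_*>0$, the function $\si$ is positive and nondecreasing on $(0,u_*]$, and $\si(u)/u$ is nonincreasing there.
\end{assumption}

\begin{theorem}[Integral tests]\label{main}
Grant Assumptions~\ref{assA} and~\ref{assB}, and let
\[
I_k:=\int_0^{u_*}R\Big(\frac{\si(u)}u\Big)^k\,\frac{\dd u}u,\qquad k=1,2.
\]
Then every solution to \eqref{SHE} has the following properties almost surely.
\begin{enumerate}
\item If $I_1<\infty$, then $\zeta<\infty$ and $\bigcup_{t\ge0}\supp Y_t$ is bounded.
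\item If $I_1=\infty$ and $I_2<\infty$, then $0<\zeta<\infty$ and $\supp Y_t=\R^d$ for all $t\in(0,\zeta)$.
\item If $I_2=\infty$, then $\zeta=\infty$ and $\supp Y_t=\R^d$ for all $t>0$.
\end{enumerate}
\end{theorem}

\begin{example}
If $\Psi(u)\asymp u^\alpha$ as $u\to\infty$, then \eqref{R} gives $R(\ell)\asymp\ell^{-\eta}$ as $\ell\to\infty$, where
\[
\eta=\frac{\alpha}{2-d(\alpha-1)}.
\]
For $\si(u)=u\log^b(1/u)$ near $0$, the three cases of Theorem~\ref{main} are then $b>1/\eta$, $\ 1/(2\eta)<b\le1/\eta$, and $0\le b\le1/(2\eta)$.
\begin{enumerate}
\item If $d=1$ and $\rho\ne0$, then $\eta=2$ whatever the jumps are. The two tests read
\[
\int_{0+}\frac{u}{\si(u)^2}\,\dd u<\infty\qquad\text{and}\qquad\int_{0+}\frac{u^3}{\si(u)^4}\,\dd u<\infty .
\]
The first one is Feller's test for the diffusion $\dd X=\si(X)\,\dd B$ to reach $0$.
\item For $\alpha$-stable noise, the critical values of $b$ are $(2-d(\alpha-1))/\alpha$ and half of this number. Both tend to $0$ as $\alpha\to1+2/d$.
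\item If $d=1$, $\rho=0$ and $\int z\,\lambda(\dd z)<\infty$, then $\eta=1/2$. The tests become $\int_{0+}(u\si(u))^{-1/2}\,\dd u<\infty$ and $\int_{0+}\si(u)^{-1}\,\dd u<\infty$. These are the conditions for the deterministic equation that $Y$ solves between the jumps.
\end{enumerate}
\end{example}

\begin{remark}
We do not construct solutions, so beyond the cases quoted after Definition~\ref{def:sol} the theorems are conditional on existence. Full support means that every open ball has positive mass; we do not claim that the density is positive at every point. For $d\ge2$, Assumption~\ref{assA} excludes noises of finite variance.
\end{remark}

\section{Proofs}

\subsection{Preliminaries}

Let $\Psi^{(r)}(v):=r^{d+2}\Psi(vr^{-d})$.

\begin{lemma}\label{scale}
\begin{enumerate}
\item For $t,v>0$, we have $K^{-1}(t\wedge t^q)\Psi(v)\le\Psi(tv)\le K(t\vee t^q)\Psi(v)$.
\item The function $R$ is nonincreasing and maps $(0,\infty)$ into $(0,\infty)$. For $L\ge1$, there is $C_L=C_L(d,q,K)$ such that $\Psi^{(r)}(\ell)\ge L$ if $r\ge C_LR(\ell)$, and $\Psi^{(r)}(\ell)\le1/L$ if $r\le R(\ell)/C_L$.
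\item For $A\ge1$, there is $c_A>0$ such that $R(A\ell)\ge c_AR(\ell)$ for all $\ell>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Psi$ is continuous and $\Psi(v)/v$ is nondecreasing, which gives the upper bound in (1) for $t\le1$. For $t\ge1$, we have $\Psi(tv)\le\Psi_q(tv)\le t^q\Psi_q(v)\le Kt^q\Psi(v)$. The lower bound follows on replacing $(t,v)$ by $(1/t,tv)$.

By (1), $\Psi^{(tr)}(\ell)\ge K^{-1}t^{d+2-dq}\Psi^{(r)}(\ell)$ for $t\ge1$, and $d+2-dq>0$. Hence $R(\ell)\in(0,\infty)$ and $\Psi^{(R(\ell))}(\ell)=1$, and (2) follows. Finally, $\Psi^{(r)}(\ell)\ge\Psi^{(r)}(A\ell)/(KA^q)\geq1$ for $r=C_{KA^q}R(A\ell)$, which is (3).
\end{proof}

We shall use the following \emph{rescaling}. For $u,r>0$, the field $Y(r^2t,rx)/u$ solves \eqref{SHE} with the coefficient $\si(uv)/u$ and the noise $r^{-d}\Lambda(r^2\dd t,r\,\dd x)$. For this noise, $\Psi$ is replaced by $\Psi^{(r)}$, and $\Psi_q$ changes in the same way. So Assumption~\ref{assA} holds with the same $q$ and $K$.

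For $w\geq0$, we have the elementary inequalities
\begin{equation}\label{elem}
(1+w)^{\frac12}-1-\frac w2\le-\frac{w^2\wedge w}{12},\qquad 0\le\frac1{1+w}-1+w\le w^2\wedge w .
\end{equation}

\begin{lemma}\label{basic}
Let $Y$ be a solution and $T<\infty$.
\begin{enumerate}
\item Almost surely, $\int_0^T\int_{\R^d}\Psi(\si(Y))\,\dd y\,\dd t<\infty$. Equation \eqref{weak}, with $\partial_t+\Delta$ in place of $\Delta$, holds for all $\psi\in C^{1,2}$ that are bounded together with their derivatives.
\item $M$ is a nonnegative supermartingale. Almost surely, $\zeta>0$, $M=0$ on $[\zeta,\infty)$, and $\inf_{s\le t}M(s)>0$ for all $t<\zeta$.
\item The process $Z(t):=\int e^{\langle y\rangle}\,Y_t(\dd y)$ satisfies $\E[Z(t)]\le e^{(d+1)t}Z(0)$, and for $k>0$ we have $\PP[\sup_{t\le T}Z(t)>k]\le e^{(d+1)T}Z(0)/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\psi\in C_c^\infty$ with $\one_{B_1}\le\psi\le1$, and let $\psi_n=\psi(\cdot/n)$ and $\tau=T\wedge\inf\{t\colon M(t)>k\}$. It\^o's formula for $(1+Y_t(\psi_n))^{1/2}$, together with \eqref{elem} and Fatou's lemma, gives
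\[
\E\int_0^\tau\int_{\R^d}\Psi\Big(\frac{\psi_n\si(Y)}{1+k}\Big)\,\dd y\,\dd t\le C_{k,T}
\]
uniformly in $n$. Let $n\to\infty$ and use Lemma~\ref{scale}(1). As $\tau=T$ for large $k$, this proves the first claim. The extension of \eqref{weak} now follows by cutting off and mollifying $\psi$, using dominated convergence.

Taking $\psi=1$ shows that $M$ is a nonnegative local martingale, and (2) lists standard properties of such processes. For (3), the bounded functions $\psi_n=e^{\langle y\rangle}/(1+e^{\langle y\rangle}/n)$ satisfy $\Delta\psi_n\le(d+1)\psi_n$. So $e^{-(d+1)t}Y_t(\psi_n)$ is a nonnegative supermartingale, and we conclude by monotone convergence.
\end{proof}

We now come to the main computation. Fix $x\in\R^d$, and let $\vp(t,y)$ be either $e^{-\langle y-x\rangle}$ or $\chi(y-x-tv)$ with $|v|\le1$. Put
\[
D\vp:=|\partial_t\vp|+|\Delta\vp|+|\nabla\vp|^2/\vp,
\]
where $0/0:=0$. Suppressing the time $t$ from the notation, we define for $\delta\in(0,1)$
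\[
X:=Y_t(\vp),\qquad a_s:=g(s,\cdot)*(\vp Y_t),\qquad \En_\delta:=\int_\delta^1\|a_s\|_{L^q}^q\,\dd s .
\]
Because $q<1+2/d$, the number $K_0:=\int_0^1\int_{\R^d}g^q(s,y)\,\dd y\,\dd s$ is finite. Minkowski's inequality gives
\begin{equation}\label{EX}
\En_\delta\le K_0X^q .
\end{equation}
On $\{X>0\}$, we introduce the normalized quantities
\begin{gather*}
\beta:=\frac{Y_t(D\vp)}X,\qquad \beta':=\frac{Y_t(\partial_t\vp+\Delta\vp)}X,\qquad N:=\int_{\R^d}\Psi\Big(\frac{\vp\,\si(Y)}X\Big)\,\dd y,\\
S_\delta:=\frac{\|a_\delta\|_{L^q}^q}{X^q},\qquad S:=\int_{\R^d}\Big(\frac{\vp Y}X\Big)^q\,\dd y\in(0,\infty].
\end{gather*}
Thus $N$ measures the noise in the window, and $S$ measures how concentrated the mass is. Note that $|\beta'|\le\beta$. For almost all $(t,\omega)$, we have $a_\delta\to\vp Y$ in $L^1$ as $\delta\to0$, and so by Fatou's lemma
\begin{equation}\label{SS}
S\le\liminf_{\delta\to0}S_\delta .
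\end{equation}
The process $X$ has no negative jumps. If $F$ is the sum of a local martingale and an absolutely continuous process, we write $\A F$ for the density of the latter.

\begin{lemma}\label{drift}
Let $\theta\in\{\frac12,-1\}$ and $G_\theta:=X^{\theta-q}\En_\delta$. On any stochastic interval on which $X$ is bounded away from $0$, we have
\begin{gather}
\A X^{\frac12}\le X^{\frac12}\Big(\frac\beta2-\frac N{12}\Big),\qquad \A X^{-1}\le X^{-1}(N-\beta'),\label{AX}\\
\A G_\theta\le X^\theta\Big(C(1+\beta+N)-\frac{S_\delta}2\Big),\label{AG}
\end{gather}
where $C$ depends only on $d$, $q$ and $K$.
\end{lemma}

\begin{proof}
A point $(t,y,z)$ of $\mu$ adds to the measure $\vp Y_t$ an atom at $y$ of mass $wX$, where $w=z\vp(t,y)\si(Y(t,y))/X$. So \eqref{AX} follows from It\^o's formula and \eqref{elem}.

\emph{Step 1: It\^o's formula for $G_\theta$.} For fixed $(s,\xi)\in[\delta,1]\times\R^d$, the process $t\mapsto a_s(\xi)$ is a positive semimartingale. By Lemma~\ref{basic}(1), its drift is
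\[
b_s=\Delta a_s-2\operatorname{div}J_s+g(s,\cdot)*\big((\partial_t\vp+\Delta\vp)Y_t\big),\qquad J_s:=g(s,\cdot)*(\nabla\vp\,Y_t).
\]
Stop when $t$, $M(t)$ or $\int_0^t\int\Psi(\si(Y))$ exceeds a given constant. Then only finitely many points of $\mu$ satisfy $z\si(Y)>1$. We apply It\^o's formula to $a_s(\xi)^q$, leaving these points uncompensated.

The test function $\vp(t,y)g(s,\xi-y)$ and the derivatives that occur are bounded by $Ce^{-|\xi|}$, where $C$ may depend on $\delta$, $x$ and the stopping level. Hence the martingale terms have $L^2$-norm at most $Ce^{-|\xi|}$. The same bound holds for the absolutely continuous terms. For the jump correction, this uses $\Psi_q\le K\Psi$ and the inequality
\begin{equation}\label{taylor}
0\le(a+b)^q-a^q-qa^{q-1}b\le 2b^q,\qquad a,b\ge0 .
\end{equation}
By the stochastic Fubini theorem, we may integrate over $(s,\xi)$, and so $\En_\delta$ is a semimartingale. It\^o's formula for the pair $(X,\En_\delta)$ now shows that $\A G_\theta$ is the sum of the first-order term
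\begin{equation}\label{first}
(\theta-q)X^{\theta-q}\En_\delta\,\beta'+X^{\theta-q}\,q\int_\delta^1\int_{\R^d}a_s^{q-1}b_s\,\dd\xi\,\dd s
\end{equation}
and the noise term
\begin{equation}\label{second}
X^\theta\int_{\R^d}\bigg(\int_0^\infty\big(\Gamma_y(w)-\Gamma_y(0)-w\Gamma_y'(0)\big)\,\lambda(\dd z)+\frac{\rho^2}2\Big(\frac{\vp\si(Y)}X\Big)^2\Gamma_y''(0)\bigg)\,\dd y.
\end{equation}
Here the last summand is present only if $q=2$, and
\[
\Gamma_y(w):=(1+w)^{\theta-q}e_y(w),\qquad e_y(w):=\int_\delta^1\big\|a_s/X+w\,g(s,\cdot-y)\big\|_{L^q}^q\,\dd s .
\]
The next step also shows that the large jumps of $G_\theta$ are integrable, so that they can indeed be compensated as in \eqref{second}.

\emph{Step 2: the noise term.} By \eqref{EX} and the inequalities of Minkowski and H\"older, $e_y(w)\le K_0(1+w)^q$ and $0\le e_y'(0)\le qK_0$. By \eqref{taylor},
\[
0\le e_y(w)-e_y(0)-we_y'(0)\le2K_0w^q .
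\]
Therefore $|\Gamma_y(w)-\Gamma_y(0)-w\Gamma_y'(0)|$ is at most $Cw^q$ for $w\le1$. It is at most $Cw$ for $w\geq1$, because $\Gamma_y(w)\le K_0(1+w)^\theta$. If $q=2$, then $e_y$ is a quadratic polynomial with bounded coefficients, so $|\Gamma_y''(0)|\le C$. Altogether, \eqref{second} is bounded by
\[
CX^\theta\int_{\R^d}\Psi_q\Big(\frac{\vp\si(Y)}X\Big)\,\dd y\le CKX^\theta N .
\]

\emph{Step 3: the first-order term.} The Cauchy--Schwarz inequality gives
\[
|J_s|^2\le a_s\cdot\big(g(s,\cdot)*(|\nabla\vp|^2\vp^{-1}Y_t)\big).
\]
Integrating by parts and using $2\nabla a_s\cdot J_s\le\frac12|\nabla a_s|^2+2|J_s|^2$, we get
\[
q\int a_s^{q-1}b_s\,\dd\xi\le-\frac{q(q-1)}2\int a_s^{q-2}|\nabla a_s|^2\,\dd\xi+C\int a_s^{q-1}\,\big(g(s,\cdot)*(D\vp\,Y_t)\big)\,\dd\xi .
\]
Since $\partial_sa_s=\Delta a_s$, the first term on the right equals $\frac12\partial_s\|a_s\|_{L^q}^q$. Its integral over $[\delta,1]$ is
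\[
\tfrac12\big(\|a_1\|_{L^q}^q-\|a_\delta\|_{L^q}^q\big)\le X^q(C-S_\delta/2).
\]
By H\"older's inequality and \eqref{EX}, the integral of the second term is at most $CK_0X^{q-1}Y_t(D\vp)=CK_0X^q\beta$. The first summand in \eqref{first} is at most $CX^\theta\beta$. This proves \eqref{AG}.
\end{proof}

In the remaining proofs, we use the levels
\[
u_j:=e^{-2^j},\qquad j\in\N,
\]
which satisfy $u_{j+1}=u_j^2$. If $f\geq0$ is nondecreasing, then by Cauchy's condensation test, $\int_{0+}f(u)u^{-1}\,\dd u$ and $\sum_j2^jf(u_j)$, summed over large $j$, converge or diverge together.

\subsection{Proofs for Section~\ref{Sect2}}

\begin{proof}[\bfseries Proof of Proposition~\ref{upper}]
By rescaling and Lemma~\ref{scale}(2), we may assume that $u=r=1$ and
\begin{equation}\label{strong}
\si(v)\ge\ell v\quad\text{for }v\in[0,1],\qquad\Psi(\ell)\ge L,
\end{equation}
where $L=L(d,q,K)$ is a large constant that we are free to choose. We write $w(t,x)=e^{\gamma t}w(x)$ with $\gamma\in\{0,1\}$ and $w(x)\le w(x')e^{|x-x'|/4}$.

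For each $x$, we use $\vp(y)=e^{-\langle y-x\rangle}$, so that $X=X_x=V_1(t,x)$ and $\beta\le C$. Let $m_x:=Y_t(B(x,1))$. Since $\vp\ge1/5$ on $B(x,1)$, we have $m_x\le5X_x$. Moreover, $X_x\le e^{-|x|}Z(t)$. By Lemma~\ref{basic}(3), the expectation of $\int w(x)X_x^{1/2}\,\dd x$ is therefore bounded on bounded time intervals.

\emph{Step 1: a drift inequality for each window.} Let $F:=X^{1/2}+\eps G_{1/2}$. By \eqref{EX}, $X^{1/2}\le F\le(1+\eps K_0)X^{1/2}$. For small $\eps=\eps(d,q,K)$, Lemma~\ref{drift} yields $c_0,C_0>0$, depending only on $d$, $q$ and $K$, such that
\[
\A(e^{\gamma t}F)\le e^{\gamma t}X^{\frac12}\big(C_0-c_0(N+S_\delta)\big).
\]
This holds up to the first time at which $X\le1/k$. By Lemma~\ref{basic}(2), these times increase to $\zeta$ as $k\to\infty$, and $X$ vanishes from $\zeta$ on. We replace $c_0(N+S_\delta)$ by its minimum with a constant $A'$ and take expectations. Then we remove the localization, and finally let $\delta\to0$ using \eqref{SS}. By Fatou's lemma,
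\begin{equation}\label{window}
\E\big[e^{\gamma\tau}X_x(\tau)^{\frac12}\big]\le CX_x(0)^{\frac12}+\E\int_0^\tau e^{\gamma t}X_x^{\frac12}\Big(C_0-A'\wedge\big(c_0(N+S)\big)\Big)\,\dd t .
\end{equation}

\emph{Step 2: windows whose mass is near the center.} Partition $\R^d$ into cubes $Q$ of diameter $1$. For $x'\in Q$, we have $Y_t(Q)\le m_{x'}$. By subadditivity of the square root,
\[
X_x^{\frac12}\le C\int e^{-|x-x'|/2}m_{x'}^{\frac12}\,\dd x',\qquad\text{and hence}\qquad \int wX_x^{\frac12}\,\dd x\le C_1\int w\,m_x^{\frac12}\,\dd x
\]
with $C_1=C_1(d)$. Let $A:=4C_1^2$. The set $\{X_x>Am_x\}$ contributes at most $\frac12\int wX_x^{1/2}\,\dd x$ to the last expression. Thus, with $C_2:=2\sqrt5\,C_1$,
\begin{equation}\label{center}
\int wX_x^{\frac12}\,\dd x\le C_2\int wX_x^{\frac12}\one_{\{X_x\le Am_x\}}\,\dd x .
\end{equation}
We fix $A':=C_0C_2$.

\emph{Step 3: the lower bound for the noise.} Define $H$ by $H^{q-1}=4(5A)^qA'/c_0$, and let $\eps_0:=1/H$. We claim that, for $L$ large enough,
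\begin{equation}\label{claim}
0<X_x\le Am_x\ \text{ and }\ m_x\le\eps_0\quad\Longrightarrow\quad c_0(N+S)\ge A' .
\end{equation}
We may suppose that $S\le A'/c_0$. With $B=B(x,1)$ and $m=m_x$, we then have
\[
\int_BY^q\,\dd y\le(5X_x)^qS\le H^{q-1}m^q/4.
\]
So the part of $B$ where $Y>Hm$ carries at most the mass $m/4$. The same is true of the part where $Y<m/(4|B|)$. Consequently, the set
\[
B':=\big\{y\in B\colon m/(4|B|)\le Y(t,y)\le Hm\big\}
\]
carries at least the mass $m/2$, and its volume is at least $1/(2H)$. On $B'$ we have $Y\le1$, so \eqref{strong} gives $\vp\si(Y)/X_x\ge\ell/(20A|B|)$. Keeping only the noise on $B'$ and using Lemma~\ref{scale}(1), we obtain
\[
N\ge\frac1{2H}\Psi\Big(\frac{\ell}{20A|B|}\Big)\ge cL
\]
with $c=c(d,q,K)$. This proves \eqref{claim}.

By \eqref{claim}, the bracket in \eqref{window} is at most $C_0-A'\one_{\{X_x\le Am_x\}}+A'\one_{\{m_x>\eps_0\}}$. We multiply \eqref{window} by $w(x)$ and integrate over $x$. By \eqref{center} and the choice of $A'$, the first two terms have a nonpositive sum. What remains is \eqref{eq:upper}.
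\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{suff}]
We need two bounds on $V_r$. Covering $\{|y|\ge a\}$ by disjoint cubes of diameter $r$ and using subadditivity of the square root, we find for all $r>0$ and $a\geq0$
\begin{equation}\label{Vlow}
\int_{|x|\ge a-r}V_r(t,x)^{\frac12}\,\dd x\ge c\,r^d\,Y_t(\{|y|\ge a\})^{\frac12}.
\end{equation}
For $r\le1$, we have $V_r(t,x)\le e^{-|x|}Z(t)$, so by Lemma~\ref{basic}(3),
\begin{equation}\label{Vup}
\E\int_{\R^d}V_r(t,x)^{\frac12}\,\dd x\le Ce^{(d+1)t/2}.
\end{equation}
Let $r_j:=4^{-j}\vee C^*R(\ell_-(u_j))$. Under either hypothesis, $r_j\to0$. We only consider $j$ so large that $r_j\le1$ and $u_{j+1}\le\eps_0u_jr_j^d$.

(1) Here $\sum_j2^jr_j<\infty$. Fix $T$ and a large $J$ with $\supp Y_0\subseteq B_{2^J}$. For $j\ge J$, define
\[
a_J:=2^{J+2},\qquad a_{j+1}:=a_j+16\cdot2^jr_j,\qquad\tau_j:=\inf\{t\colon Y_t(\{|y|\ge a_j\})>u_{j+1}\}.
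\]
Then $a_\infty:=\lim a_j<\infty$. By Lemma~\ref{basic}(3), $\PP[\tau_J\le T]\le C_Te^{-a_J}/u_{J+1}\le C_Te^{-2^J}$.

Apply Proposition~\ref{upper} with $u=u_j$, $r=r_j$, $w=e^{|x|/(4r)}$ and $\tau=\tau_j\wedge\tau_{j+1}\wedge T$. Before $\tau_j$, the indicator in \eqref{eq:upper} vanishes for $|x|\ge a_j+r_j$. In addition, $V_r(0,x)\le M(0)e^{-\operatorname{dist}(x,\supp Y_0)/r}$. By \eqref{Vup}, the right-hand side of \eqref{eq:upper} is thus at most $C_Tr_j^{-2}e^{a_j/(4r_j)}$, with $C_T$ independent of $j$ and $J$.

On $\{\tau_{j+1}\le T<\tau_j\}$, we have $\tau=\tau_{j+1}$. Since $Y$ is right-continuous and the set $\{|y|\geq a_{j+1}\}$ is closed, its mass at time $\tau$ is at least $u_{j+2}$. Hence \eqref{Vlow} gives
\[
\PP[\tau_{j+1}\le T<\tau_j]\le C_T\,r_j^{-d-2}\,u_{j+2}^{-\frac12}\,e^{-(a_{j+1}-a_j)/(4r_j)}\le C_T4^{j(d+2)}e^{-2^{j+1}}\le C_Te^{-2^j}.
\]
With probability at least $1-C_Te^{-2^J}$, we therefore have $\tau_j>T$ for all $j\ge J$. In that case, $Y_t(\{|y|\ge a_\infty\})=0$ for all $t\le T$. Now let $J\to\infty$.

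(2) Here $\sum_j2^jr_j^2<\infty$. We first show that the total mass becomes small. Fix $k>M(0)$ and let $\tau':=\inf\{t\colon M(t)>k\}$, so that $\PP[\tau'<\infty]\le M(0)/k$. Choose $u$ with $\ell_-(u)>0$, and then $r\ge C^*R(\ell_-(u))$ with $\eps_0ur^d\ge k$. The indicator in \eqref{eq:upper} vanishes before $\tau'$. With $w=e^{t/r^2}$ and \eqref{Vlow} for $a=0$, we get
\begin{equation}\label{start}
\E\big[M(t)^{\frac12};\,\tau'>t\big]\le C_ke^{-t/r^2}.
\end{equation}

Put $b:=2r^2$ and $b':=(d+1)(b+1)/2+4$. For $j\ge J$, define
\[
t_J:=b2^J,\qquad t_{j+1}:=t_j+b'2^jr_j^2,\qquad\tau_j:=\inf\{t\ge t_j\colon M(t)>u_{j+1}\}.
\]
If $J$ is large, then $t_j\le t_J+1\le(b+1)2^j$ for all $j\geq J$. The maximal inequality for the supermartingale $M^{1/2}$ and \eqref{start} show that
\[
\PP[\tau_J<\infty]\le M(0)/k+C_ke^{-2^J}.
\]

Next, apply Proposition~\ref{upper} with $u=u_j$, $r=r_j$, $w=e^{t/r_j^2}$ and $\tau=\tau_j\wedge t_{j+1}$. The indicator vanishes on $[t_j,\tau_j)$. By \eqref{Vup}, the right-hand side of \eqref{eq:upper} is at most $Ce^{t_j/r_j^2}e^{(d+1)t_j/2}$. Using the maximal inequality and \eqref{Vlow} once more, we obtain
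\begin{align*}
\PP[\tau_j=\infty,\ \tau_{j+1}<\infty]&\le u_{j+2}^{-\frac12}\,\E\big[M(t_{j+1})^{\frac12};\,\tau_j>t_{j+1}\big]\\
&\le C4^{jd}\exp\Big(2^{j+1}+\tfrac12(d+1)(b+1)2^j-b'2^j\Big)\le Ce^{-2^j}.
\end{align*}
If $\tau_j=\infty$ for all $j\ge J$, then $M(t_J+1)=0$. Letting $J\to\infty$ gives $\PP[\zeta=\infty]\le M(0)/k$, and $k$ is arbitrary.
\end{proof}

\begin{proof}[\bfseries Proof of Corollary~\ref{powers}]
We have $\Psi(v)\ge\Psi(1)v$ for $v\ge1$, so $R(\ell)\le C\ell^{-1/2}$ for large $\ell$. Since $\ell_-(u)\ge cu^{\gamma-1}$ near $0$, both integrals in Theorem~\ref{suff} converge. The last assertion of Lemma~\ref{basic}(2) is not needed here; it suffices that $Y_t=0$ for $t\ge\zeta$.
\end{proof}

\subsection{Proofs for Section~\ref{Sect3}}

\begin{proof}[\bfseries Proof of Proposition~\ref{lower}]
By rescaling and Lemma~\ref{scale}(2), we may assume that $u=r=1$ and
\[
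\si(y)\le\ell(1+y)\quad\text{for }y\geq0,\qquad\Psi(\ell)\le1/L,
\]
with $L=L(d,q,K)$ as large as we wish. We count time from $s$ and use $\vp(t,y)=\chi(y-x-tv)$, so that $X=U$. All expectations below are restricted to the event $\{X(0)\ge A\}$, which belongs to the initial $\si$-field.

With $\varrho:=(1-|y|^2)_+$, we have $\nabla\chi=-8\varrho^3y$ and $\Delta\chi=48\varrho^2|y|^2-8d\varrho^3$. So, with $\varrho$ evaluated at $y-x-tv$,
\[
D\vp\le C\varrho^2,\qquad\partial_t\vp+\Delta\vp\ge48\varrho^2-(56+8d)\varrho^3\ge24\varrho^2-C\varrho^4 .
\]
It follows that $\beta'\ge c\beta-C$. For $F:=X^{-1}+\eps G_{-1}$ and small $\eps=\eps(d,q,K)$, Lemma~\ref{drift} therefore gives
\begin{equation}\label{neg}
\A F\le X^{-1}\Big(C_3(1+N)-\frac\eps2S_\delta\Big).
\end{equation}

Suppose that $X\ge1$, and let $f:=\vp Y/X$, which is a probability density. Then $\vp\si(Y)/X\le\ell(\vp+f)$. By Lemma~\ref{scale}(1),
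\[
N\le K\Psi(\ell)\int\big((\vp+f)+(\vp+f)^q\big)\,\dd y\le\frac CL(1+S).
\]
We choose $L$ so that $C_3N\le\frac\eps2(1+S)$ whenever $X\geq1$, and we put $C_4:=C_3+\eps/2$.

Let $\tau:=\inf\{t\colon X(t)<1\}$. Since $X$ has no negative jumps, $X\ge1$ on $[0,\tau]$, and $X(\tau)=1$ if $\tau<\infty$. Let $\tau_k$ be the minimum of $\tau$, $h$ and the first time at which $\int_0^tN\,\dd t'$ reaches $k$. By Lemma~\ref{basic}(1), $\tau_k=\tau\wedge h$ for large $k$. From \eqref{neg}, $F\ge X^{-1}$ and \eqref{EX}, we obtain
\[
\E\Big[\frac{e^{-C_4\tau_k}}{X(\tau_k)}\Big]+\frac\eps2\,\E\int_0^{\tau_k}\frac{e^{-C_4t}}X(1+S_\delta)\,\dd t\le\frac{1+\eps K_0}A+C_3\,\E\int_0^{\tau_k}\frac{e^{-C_4t}}XN\,\dd t .
\]
The right-hand side is finite and does not depend on $\delta$. By \eqref{SS} and Fatou's lemma, we may replace $S_\delta$ by $S$. The integral term on the left then dominates the one on the right, and both can be dropped. Letting $k\to\infty$, we conclude that
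\[
e^{-C_4h}\,\PP[X(0)\ge A,\ \tau\le h]\le(1+\eps K_0)/A.\qedhere
\]
\end{proof}

The next lemma turns this estimate into a pathwise statement. Let $c_*:=1/(16C_*)$.

\begin{lemma}\label{chain}
Let $T,D_0\ge1$, and let $\J\subseteq\N$ be infinite. For $j\in\J$, suppose that
\[
4^{-j}\le r_j\le1\wedge\frac{R(\ell_+(u_j))}{C_*},\qquad h_j=c_*2^jr_j^2,\qquad0\le\kappa_j\le\frac12\wedge\frac{h_j}{(D_0+1)r_j}.
\]
Then, almost surely, the following holds for all sufficiently large $j\in\J$. If $s\le T$ is a nonnegative integer multiple of $h_j$, $0<D\le D_0$ and $Y_s(B_D)\ge u_j^{3/4}$, then
\[
Y_t(B_{D(t)})\ge u_{j+1}^{3/4}\quad\text{for all }t\in[s,s+2h_j],\qquad\text{where }D(t):=\Big(1-\kappa_j\frac{t-s}{h_j}\Big)D+2r_j .
\]
\end{lemma}

\begin{proof}
Choose a set $\mathcal G_j\subseteq B_{D_0+1}$ of at most $C(D_0/r_j)^d$ points such that the balls $B(x,r_j/2)$, $x\in\mathcal G_j$, cover $B_{D_0}$. For $x\in\mathcal G_j$ and $s$ as in the statement, let $U_{s,x}$ be the process of Proposition~\ref{lower} with $u=u_j$, $r=r_j$ and $v=-\kappa_jx/h_j$. Note that $|v|\le1/r_j$.

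If $Y_s(B_D)\ge u_j^{3/4}$, then one of the balls $B(x,r_j/2)$ that meet $B_D$ has mass at least $c\,u_j^{3/4}(r_j/D_0)^d$. As $\chi\ge(3/4)^4$ on $B_{1/2}$, there is thus $x\in\mathcal G_j$ with $|x|\le D+r_j/2$ and
\[
U_{s,x}(s)\ge A_ju_jr_j^d,\qquad A_j:=c\,D_0^{-d}e^{2^j/4}.
\]

For fixed $(s,x)$, consider the event that this inequality holds while $U_{s,x}$ falls below $u_jr_j^d$ on $[s,s+2h_j]$. By Proposition~\ref{lower}, its probability is at most $C_*e^{2^j/8}/A_j\le Ce^{-2^j/8}$. The number of pairs $(s,x)$ grows at most exponentially in $j$. By the Borel--Cantelli lemma, almost surely none of these events occurs for large $j$.

It remains to note three facts: $\chi\le1$; the ball $B(x+(t-s)v,r_j)$ is contained in $B_{D(t)}$; and $u_jr_j^d\ge u_j^{3/2}=u_{j+1}^{3/4}$ for large $j$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{nec}]
Write $R_j:=R(\ell_+(u_j))/C_*$.

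(1) Here $\sum_j2^jR_j=\infty$. Let $r_j:=2^{-j}\wedge R_j$ and $\J:=\{j\colon r_j\ge4^{-j}\}$. Then $\sum_j2^jr_j=\infty$, and the indices outside $\J$ contribute a finite amount to this sum. For integers $T,D_0\geq1$, we apply Lemma~\ref{chain} with $\kappa_j:=c_*2^jr_j/(D_0+1)$. These parameters satisfy
\[
\sum_{j\in\J}\kappa_j=\infty,\qquad h_j\le2^{-j},\qquad r_j/\kappa_j\to0 .
\]
We work on the event of probability $1$ on which the conclusion of the lemma holds for all such $T$ and $D_0$.

Let $t_*\in(0,\zeta)$ and $\eps\in(0,1)$, and take $T\ge t_*$. By Lemma~\ref{basic}(2) and (3), there is $D_0$ with $\inf_{t\le t_*}Y_t(B_{D_0})>0$. Choose $J\in\J$ so large that this infimum is at least $u_J^{3/4}$, that $2\sum_{j\ge J}2^{-j}<t_*$, and that for all $j\ge J$ in $\J$ the lemma applies and $4r_j\le\eps\kappa_j$.

Suppose that $j\geq J$ belongs to $\J$, $D\in[\eps,D_0]$, and $Y_t(B_D)\ge u_j^{3/4}$ for all $t\in[t',t_*]$, where $t'\ge0$. For $t\in[t'+2h_j,t_*]$, there is a multiple $s$ of $h_j$ in $(t-2h_j,t-h_j]$, and $s\in[t',t_*]$. For this $s$,
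\[
D(t)\le(1-\kappa_j)D+2r_j\le(1-\kappa_j/2)D.
\]
So the lemma gives
\[
Y_t(B_{D'})\ge u_{j+1}^{3/4}\quad\text{for all }t\in[t'+2h_j,t_*],\qquad D':=\eps\vee(1-\kappa_j/2)D .
\]
We start with $j=J$, $t'=0$ and $D=D_0$, and repeat this step along $\J$. The time interval always contains $t_*$. As $\sum_{j\in\J}\kappa_j=\infty$, the radius equals $\eps$ after finitely many steps. Hence $Y_{t_*}(B_\eps)>0$.

The origin played no special role. Applying the argument to all rational centers, we see that almost surely every open ball has positive mass at all times in $(0,\zeta)$.

(2) Here $\sum_j2^jR_j^2=\infty$. Let $r_j:=2^{-j/2}\wedge R_j$, $\J:=\{j\colon r_j\ge4^{-j}\}$ and $\kappa_j:=0$. As before, $\sum_{j\in\J}h_j=\infty$, while $\sum_jr_j<\infty$. Fix $T\ge1$ and $D_0>1$ with $Y_0(B_{D_0-1})>0$. Choose $J\in\J$ so large that Lemma~\ref{chain} applies from $J$ on, that $Y_0(B_{D_0-1})\ge u_J^{3/4}$, and that $2\sum_{j\ge J}r_j\le1$.

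Suppose that $Y_t(B_D)\ge u_j^{3/4}$ on $[0,t']$, where $t'\le T$ and $D\le D_0$. For $t\le t'+h_j$, apply the lemma with the largest multiple $s$ of $h_j$ that does not exceed $t\wedge t'$. This gives $Y_t(B_{D+2r_j})\ge u_{j+1}^{3/4}$ on $[0,t'+h_j]$. We start with $j=J$, $t'=0$ and $D=D_0-1$. After finitely many steps along $\J$, we have $t'>T$, and the radius has never exceeded $D_0$. Thus $\zeta>T$ almost surely, for every $T$.
\end{proof}

\subsection{Proofs for Section~\ref{Sect4}}

\begin{proof}[\bfseries Proof of Theorem~\ref{main}]
Let $u\le u_*$ and $\ell(u):=\si(u)/u$. By Assumption~\ref{assB}, $\ell_-(u)=\ell(u)$. Moreover, $\si(v)/(u+v)\le\ell(u)$ for $v\le u_*$. This follows from the monotonicity of $\si$ if $v\le u$, and from that of $\ell$ if $u\le v\le u_*$. For $v\ge u_*$, the same ratio is at most $C(1+1/u_*)$, while $\ell(u)\ge\ell(u_*)>0$. Hence $\ell_+(u)\le A\ell(u)$ for some $A\geq1$, and Lemma~\ref{scale}(3) gives
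\[
R(\ell_+(u))\ge c_AR(\ell(u)).
\]
So for $k=1,2$, part $(k)$ of Theorem~\ref{suff} applies if $I_k<\infty$, and part $(k)$ of Theorem~\ref{nec} applies if $I_k=\infty$. Since $R(\ell(u))\le R(\ell(u_*))<\infty$, the condition $I_1<\infty$ implies $I_2<\infty$. Together with Lemma~\ref{basic}(2), this proves all three statements.
\end{proof}

\end{document}
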